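# On the Optimal Two-Derivative Description of Light Fields in SUSY Theories

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how accurately a Kähler potential and a superpotential can describe the light fields after chiral multiplets of mass $M$ are integrated out classically, in global supersymmetry and in supergravity. Suppose that the extrinsic curvature of the light field locus starts at order $M^{-n}$. Then the smallest error attainable by redefining chiral superfields is of order $M^{-2n-1}$ if a certain tensor quadratic in this curvature is non-zero, and of order $M^{-2n-2}$ if it vanishes. We construct the optimal theory in both cases. In the second case its Kähler potential contains a term that is missed by both of the conditions $\partial_HW=0$ and $D_HW=0$.

&nbsp;

A scalar $H$ of large mass $M$ is removed from a classical theory by solving its field equation as a series in $\epsilon=1/M$. At the two-derivative level this amounts to restricting the metric and the potential to the valley $\partial V/\partial H=0$. In a supersymmetric theory one also wants the answer to come from a Kähler potential and a superpotential, and this is not automatic.

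De Alwis [1] pointed out that the usual condition $\partial_HW=0$ receives corrections. For supergravity he proposed to obtain the scalar potential by imposing $D_HW=0$ on $G=K+\ln|W|^2$. Brizi, Gómez-Reino and Scrucca [2] then showed that $\partial_HW=0$ is correct at leading order, with or without gravity, provided that $m_{3/2}\ll M$ (see also [3]). The terms they drop are in general $O(\epsilon)$. Higher orders have been computed in particular models [4], and superfield redefinitions have been used to simplify higher-derivative operators (see [5] and references therein). The conditions for an exact truncation of the heavy fields are also known [6].

Here we find the best accuracy that a two-derivative theory can reach, for an arbitrary Kähler potential and at whatever order in $\epsilon$ this limit lies, and we construct a theory that reaches it. The discussion is classical, is local in field space, and concerns chiral matter only.

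Consider first a globally supersymmetric theory of heavy fields $H^I$ and light fields $L^i$, in the conventions of [7]:
$$
S=\int d^4x\,d^4\theta\,K+\Big(\int d^4x\,d^2\theta\,W+c.c.\Big),\qquad W=Mf+\tilde W. \tag{1}
$$
We assume that $f$ and its first derivatives vanish at $H=0$, and that $\partial_I\partial_Jf$ is invertible there. The function $K$ is real analytic with a positive metric. Both $K$ and $\tilde W$ may depend analytically on $\epsilon$.

Solving for $H$ order by order gives an action $S_{\rm eff}[L]$, a formal power series in $\epsilon$. By a two-derivative theory we mean an action $S'[L]$ given by some $K'$ and $W'$, also power series in $\epsilon$. We say that it has error $O(\epsilon^q)$ if
$$
S_{\rm eff}[L+\delta L]=S'[L]+O(\epsilon^q) \tag{2}
$$
for some chiral $\delta L=O(\epsilon)$. At each order $\delta L$ may be any local Poincaré covariant expression, with any finite number of derivatives. Equation (2) includes all fermionic terms.

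Let us call the coordinates *adapted to order $n$* if
$$
\begin{aligned}
K&=K_0(L,\bar L)+\epsilon^n\big(H^IJ_I(L,\bar L)+c.c.\big)+O(|H|^2),\\
W&=w(L)+\tfrac12M\,m_{IJ}(L)H^IH^J+M\,O(H^3),
\end{aligned}\tag{3}
$$
with coefficient functions analytic in $\epsilon$. We write $m^{IJ}$ for the inverse of $m_{IJ}$. Shifting $H$ by the solution of $\partial_IW=0$ gives coordinates adapted to order $0$, and $(K_0,w)$ is then the effective theory of [2].

The metric $g_{i\bar j}$ of $K_0$ is invertible, so we may use $p_i=\partial_iK_0$ in place of $\bar L$. The operators $\partial^i=g^{i\bar j}\partial_{\bar j}=\partial/\partial p_i$ commute, and they annihilate holomorphic functions. Define
$$
v_I^i=\partial^iJ_I,\qquad b_I^{ij}=\partial^i\partial^jJ_I,\qquad 
\Omega^{ijkl}=m^{IJ}\big(b_I^{ik}b_J^{jl}-b_I^{il}b_J^{jk}\big). \tag{4}
$$
The vectors $e_I=\partial_I-\epsilon^nv_I^i\partial_i$ are normal to the surface $H=0$. The extrinsic curvature of this surface is
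$$
K_{I\bar i\bar j}-\epsilon^nv_I^kK_{k\bar i\bar j}=\epsilon^n\,b_{I\bar i\bar j}, \tag{5}
$$
where indices are lowered with $g_{i\bar j}$.

Suppose that $b$ vanishes identically at $\epsilon=0$. Then $J_I=F_I(L)+\zeta_I^i(L)p_i+O(\epsilon)$ with $F$ and $\zeta$ holomorphic. The substitution $L^i\to L^i-\epsilon^nH^I\zeta^i_I$, together with a Kähler transformation with parameter $\epsilon^nH^IF_I$, reduces $\partial_IK|_{H=0}$ to $O(\epsilon^{n+1})$. It generates $\partial_IW|_{H=0}=O(\epsilon^n)$, which is removed by a holomorphic shift of $H$ of order $\epsilon^{n+1}$. The new coordinates are therefore adapted to order $n+1$.

We repeat this step for as long as possible. From now on $n$ is the order at which it stops, with $n=\infty$ if it never does, and the quantities (4) are evaluated at $\epsilon=0$ wherever only their leading term matters. An intrinsic description of $n$ and $b$ will be given later. Our result is the following.

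*(a) If $n$ is finite and $\Omega\not\equiv0$, the theory $(K_0,w)$ has error $O(\epsilon^{2n+1})$, and no two-derivative theory has error $O(\epsilon^{2n+2})$.*

*(b) If $n$ is finite and $\Omega\equiv0$, the equation*
$$
\partial^iY^j+\partial^jY^i=m^{IJ}v_I^iv_J^j \tag{6}
$$
*can be solved by quadratures. The theory*
$$
K_{\rm eff}=K_0+\epsilon^{2n+1}\big(Y^i\partial_iw+c.c.\big),\qquad W_{\rm eff}=w \tag{7}
$$
*has error $O(\epsilon^{2n+2})$, and no two-derivative theory has error $O(\epsilon^{2n+3})$.*

*(c) If $n=\infty$, the heavy fields can be truncated exactly for all sufficiently large $M$.*

Note that $\Omega$ always vanishes when there is only one light field.

We begin with the constructive statements. Put $\Delta=-\frac14\bar D^2$. By (3) the heavy field equation gives $H^I=-\epsilon^{n+1}m^{IJ}\Delta J_J+O(\epsilon^{n+2})$. The terms not displayed in (3) then contribute $O(\epsilon^{2n+2})$ to the action. Denoting the action of $(K_0,w)$ by $S_0$, we have
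$$
S_{\rm eff}=S_0-\tfrac12\epsilon^{2n+1}\Big(\int d^4x\,d^2\theta\;m^{IJ}\Delta J_I\,\Delta J_J+c.c.\Big)+O(\epsilon^{2n+2}). \tag{8}
$$
This is the first half of (a).

For any function $u(L,p)$ the chain rule gives
$$
\Delta u=\partial^iu\,\Delta p_i+\partial^i\partial^ju\;\chi_{ij},\qquad \chi_{ij}=-\tfrac14\bar D_{\dot\alpha}p_i\,\bar D^{\dot\alpha}p_j. \tag{9}
$$
The components $\alpha_i=\bar D_{\dot1}p_i$ and $\beta_i=\bar D_{\dot2}p_i$ anticommute, and $\chi_{ij}\propto\alpha_i\beta_j+\alpha_j\beta_i$. Hence, up to a non-zero constant,
$$
m^{IJ}(b_I^{ik}\chi_{ik})(b_J^{jl}\chi_{jl})\ \propto\ \Omega^{ijkl}\alpha_i\alpha_j\beta_k\beta_l. \tag{10}
$$
This is a multi-fermion F-term of the kind that Beasley and Witten [8] obtained from a tree graph in the dual description of SQCD. An analogous Dolbeault class appears in Teleman's work on matrix factorizations [9].

Now let $\Omega\equiv0$. This is the Saint-Venant compatibility condition for (6), familiar from elasticity. To solve (6) we first solve
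$$
\partial^ky^{ij}=m^{IJ}v_I^i\,b_J^{jk}. \tag{11}
$$
The curl of the right hand side is $\mp\Omega^{ijkl}=0$, so a solution exists by the Poincaré lemma in the variables $p$. We fix it by setting $y^{ij}=\frac12m^{IJ}v_I^iv_J^j$ at a reference value of $p$.

By (11), the combination $y^{ij}+y^{ji}-m^{IJ}v_I^iv_J^j$ is independent of $p$, and so it vanishes. Also $\partial^ky^{ij}$ is symmetric in $j$ and $k$, so a second integration gives $y^{ij}=\partial^jY^i$. This $Y$ solves (6).

Equations (6) and (9)–(11) now give the off-shell identity
$$
\tfrac12m^{IJ}\Delta J_I\Delta J_J=\Delta p_i\big(\partial^jY^i\Delta p_j+\partial^j\partial^kY^i\chi_{jk}\big)=\Delta p_i\,\Delta Y^i. \tag{12}
$$
The chiral shift $\delta L^i=\epsilon^{2n+1}\Delta Y^i$ adds $\epsilon^{2n+1}(\Delta p_i+\partial_iw)\Delta Y^i$ to the chiral integrand. The first term cancels the correction in (8). The second is $\epsilon^{2n+1}\Delta(Y^i\partial_iw)$, which is the D-term in (7). This proves the first half of (b).

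To show that one cannot do better, we shall identify one interaction at order $\epsilon^{2n+1}$ and one at order $\epsilon^{2n+2}$, and then prove that no redefinition removes them. Call a system of equations for real scalars $\phi^a$ and Weyl fermions $\psi$ *standard* if, to first order in the fermions, it reads
$$
\Box\phi^a+\Gamma^a_{bc}\,\partial\phi^b\!\cdot\partial\phi^c=U^a,\qquad 
\bar\sigma^\mu(\partial_\mu+\omega_a\partial_\mu\phi^a)\psi=C\bar\psi. \tag{13}
$$
Here $\Gamma,U,\omega,C$ are functions of $\phi$ and power series in $\epsilon$. Every two-derivative theory is standard once its auxiliary fields are eliminated.

For the first interaction, write
$$
\Delta J_I=v_I^iE_i-v_I^i\partial_iw+b_I^{ij}\chi_{ij},\qquad E_i=\Delta p_i+\partial_iw .
$$
The components of $E_i$ are the field equations of $S_0$. The terms of (8) that contain $E_i$ can therefore be removed by shifting the component fields $(\ell,\psi,F)$ of $L$ at order $\epsilon^{2n+1}$.

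In the remaining terms we use $D_\alpha\bar D_{\dot\alpha}\bar L\propto\partial_{\alpha\dot\alpha}\bar L$ and $D^2\bar D_{\dot\alpha}\bar L=0$. Up to second order in the fermions, the terms with at most one $\chi$ give only
$$
F,\qquad \psi\psi,\qquad F\bar\psi\bar\psi,\qquad \psi\sigma^\mu\bar\psi\,\partial_\mu\bar\ell,\qquad \partial\bar\ell\cdot\partial\bar\ell,
$$
multiplied by functions of the scalars. These leave the equations standard.

The term (10) gives a coupling of the type $\bar\psi\bar\psi\,\partial\bar\ell\,\partial\bar\ell$. Its $\bar\psi_{\dot1}\bar\psi_{\dot1}$ component arises only when both $D$'s act on the $\beta$'s, and it is a non-zero multiple of
$$
\epsilon^{2n+1}\,\Omega_{\bar i\bar j\bar k\bar l}\;\bar\psi^{\bar i}_{\dot1}\bar\psi^{\bar j}_{\dot1}\;\varepsilon^{\alpha\beta}\,\partial_{\alpha\dot2}\bar\ell^{\bar k}\,\partial_{\beta\dot2}\bar\ell^{\bar l}. \tag{14}
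$$
So through order $\epsilon^{2n+1}$ the light field equations are standard, except for a term $\epsilon^{2n+1}\Theta(\phi,\partial\phi)\bar\psi$ in the fermion equation. By (14), the contraction $\tilde\lambda\Theta\tilde\lambda$ vanishes for all commuting dotted spinors $\tilde\lambda$ and all gradients only if $\Omega=0$. In other words, $\Omega$ is the coefficient of a Pauli coupling to $\partial_{[\mu}\bar\ell\,\partial_{\nu]}\bar\ell$.

For the second interaction we return to the scalar sector of the full theory. Let $A,B,C$ run over all the fields and put $\mathcal M_{AB}=\nabla_A\partial_BW$. At $H=0$, equation (3) gives $\Gamma^k_{Ij}=O(\epsilon^n)$, and hence
$$
\begin{gathered}
e_I^A\partial_AW=O(\epsilon^n),\qquad \mathcal M(e_I,\partial_j)=O(\epsilon^n),\\
\mathcal M(e_I,e_J)=Mm_{IJ}+O(1),\qquad \mathcal M_{ij}=O(1).
\end{gathered}\tag{15}
$$
Use scalar coordinates $(\ell,H)$ with $L^i=\ell^i-\epsilon^nH^Iv_I^i(\ell,\bar\ell)$, so that $\partial/\partial H^I=e_I$ at $H=0$. Since $\partial_AV=\mathcal M_{AB}K^{B\bar C}\overline{\partial_CW}$, we have $\partial V/\partial H^I=O(\epsilon^{n-1})$ there. The heavy mass squared is of order $M^2$, so the valley lies at $H=H_0(\ell,\bar\ell)=O(\epsilon^{n+1})$.

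Put $H=H_0+h$. The term linear in $h$ now comes only from the kinetic energy, and it is given by (5). The Lagrangian is
$$
\mathcal L_2(\ell)+\big(\epsilon^nh^Ib_{I\bar i\bar j}\,\partial\bar\ell^{\bar i}\!\cdot\partial\bar\ell^{\bar j}+c.c.\big)-M^2Z^{I\bar J}(mh)_I\overline{(mh)_J}+\dots
$$
Here $\mathcal L_2$ is the two-derivative Lagrangian induced on the valley, and $Z_{I\bar J}$ is the positive matrix of scalar products of the $e_I$. The omitted terms are of order $\epsilon^{n+1}h$, $Mh^2$ and $M^2h^3$. Thus $h=O(\epsilon^{n+2})$, and
$$
\mathcal L_{\rm eff}=\mathcal L_2+\epsilon^{2n+2}Z_{I\bar J}Q^I\bar Q^{\bar J}+O(\epsilon^{2n+3}),\qquad Q^I=m^{IJ}b_{J\bar i\bar j}\,\partial\bar\ell^{\bar i}\!\cdot\partial\bar\ell^{\bar j}. \tag{16}
$$
This is the well known effect of a curved valley [10].

In real coordinates the quartic term is a sum of squares, $\sum_\gamma(Q^\gamma_{ab}\,\partial\phi^a\!\cdot\partial\phi^b)^2$. It adds a term $\epsilon^{2n+2}\mathcal T^a$, linear in second derivatives, to the scalar equation. Let $\mathcal T(\xi)$ be the matrix obtained by replacing these second derivatives by $\xi_\mu\xi_\nu$. For real null $\xi$,
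$$
\mathcal T(\xi)_{ab}\ \propto\ \sum_\gamma(Q^\gamma x)_a(Q^\gamma x)_b,\qquad x^a=\xi\cdot\partial\phi^a .
$$
This vanishes for all $x$ only if $b=0$.

It remains to exclude redefinitions, including those that start at a low order in $\epsilon$ and contain many derivatives. We need the following statement.

*Suppose that a local Poincaré covariant map, equal to the identity at $\epsilon=0$, takes every solution of a standard system to a solution, modulo $\epsilon^{q+1}$, of a second system. Suppose that the second system is standard apart from terms $\epsilon^q\mathcal T$ and $\epsilon^q\Theta\bar\psi$ of the above form. Then the scalar equations alone imply $\mathcal T(\xi)=0$ for null $\xi$. If $\mathcal T=0$, then also $\tilde\lambda\Theta\tilde\lambda=0$.*

The proof uses null symbols, as in the classification of generalized symmetries [11]. Solutions are understood as Taylor series at a spacetime point. The free scalar data are $\phi$ and the traceless parts $\phi_{(r)}$ of its $r$th derivatives, since (13) expresses the traces in terms of lower derivatives.

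We say that a function $X$ of these data has order at most $r$ if it involves nothing beyond $\phi_{(r)}$. Its $r$th symbol $s(\xi)$ is its derivative with respect to $\phi_{(r)}$ in the direction $\xi\cdots\xi$, where $\xi_{\alpha\dot\alpha}=\lambda_\alpha\tilde\lambda_{\dot\alpha}$ is complex and null. Such directions span the traceless tensors, so $s=0$ means that $X$ has lower order. The $(r+1)$th symbol of $\partial_\mu X$ is $\xi_\mu s$.

Assume inductively that the map is $\phi\to\phi+\epsilon^dX+\dots$ with $1\le d\le q$. The two scalar equations then agree below order $\epsilon^d$. At that order
$$
\Box X^a+2\Gamma^a_{bc}\,\partial\phi^b\!\cdot\partial X^c=\delta_{dq}\mathcal T^a+\dots,
$$
where the dots depend only on $X$, $\phi$ and $\partial\phi$. Let $X$ have order at most $r$, with $r\ge1$. Because $\xi^2=0$, the left hand side has order at most $r+1$. Taking the $(r+1)$th symbol gives
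$$
2\big(\xi\cdot\partial s+\Gamma_\xi\, s-s\,\Gamma_\xi\big)=\delta_{dq}\delta_{r1}\mathcal T(\xi),\qquad (\Gamma_\xi)^a{}_c=\Gamma^a_{bc}\,\xi\cdot\partial\phi^b. \tag{17}
$$
The third term comes from using (13) in $\Box\phi_{(r)}$.

The right hand side of (17) has order at most one. Suppose that $s$ itself has order at most $r'$, with $r'\ge1$, and let $s'(\xi,\eta)$ be its $r'$th symbol at a second null vector $\eta$. The $(r'+1)$th symbol of (17) is $(\xi\cdot\eta)s'=0$, so $s'=0$. Lowering $r'$ step by step, we find that $s$ depends only on $\phi$ and $\xi$.

But $s$ is Lorentz invariant and homogeneous of degree $r\ge1$ in $\xi$, and a boost rescales a null vector. Hence $s=0$. Lowering $r$ in turn gives $X=X(\phi)$. This point transformation can be absorbed into the first system, which remains standard, and the induction continues. The final step, $d=q$ and $r=1$, gives $\mathcal T(\xi)=0$.

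If $\mathcal T=0$ we may now take the scalar map to be the identity through order $\epsilon^q$, and repeat the induction for $\psi\to\psi+\epsilon^d\,\Xi+\dots$, with $\Xi$ linear in the fermions. Writing $\omega_\mu=\omega_a\partial_\mu\phi^a$, we get
$$
\bar\sigma\cdot(\partial+\omega)\,\Xi-C\bar\Xi=\mathcal S,\qquad \mathcal S=-\bar\sigma\cdot\delta\omega\,\psi+(\delta C+\delta_{dq}\Theta)\bar\psi,
$$
where $\delta\omega$ and $\delta C$ are the differences between the two systems at order $\epsilon^d$. Applying $\sigma\cdot(\partial+\omega)$ and using the conjugate equation gives
$$
\Box\Xi+2\omega\cdot\partial\Xi=-\sigma\cdot\partial\mathcal S+\dots,
$$
where the dots contain no derivatives of $\Xi$, $\psi$ or their conjugates. The field $\psi$ obeys an equation of the same form without $\mathcal S$.

The free fermionic data are the totally symmetric spinor parts of the derivatives of $\psi$ and $\bar\psi$. They are spanned by $\xi\cdots\xi\lambda$ and $\xi\cdots\xi\tilde\lambda$, so $\Xi$ has two symbols at each order $r\ge0$. Each obeys an equation of the form (17), with $\omega$ or $\bar\omega$ in place of $\Gamma$. The source is present only for $r=0$, and it depends only on $\phi$ and $\partial\phi$. As before, the symbols therefore depend on no derivatives of $\phi$.

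The only covariant undotted spinor that is polynomial in $\lambda$ and $\tilde\lambda$ is $\lambda$ itself. Hence $\Xi=\Lambda(\phi)\psi$, which can again be absorbed. In particular the symbol with respect to $\bar\psi$ vanishes, and so must its source. For $d=q$ that source is
$$
\sigma\cdot\xi\,(\delta C+\Theta)\tilde\lambda\ \propto\ \lambda\,(\tilde\lambda\Theta\tilde\lambda).
$$
This proves the statement.

Now suppose that a two-derivative theory has error $O(\epsilon^{q+1})$. Each of its solutions can be corrected, from order $\epsilon^{q+1}$ onwards, to a stationary point of the left hand side of (2). At each order this only requires solving inhomogeneous linear wave and Dirac equations as Taylor series. We thereby obtain a solution of the full theory with $H=O(\epsilon)$.

The light variables used in (14) and in (16) are local functions of this solution, so we have a map of the kind just considered. Taking $q=2n+1$ gives $\Omega\equiv0$. Taking $q=2n+2$ gives $b\equiv0$, which contradicts the definition of $n$. This completes the proof of (a) and (b). For later use we note that the argument needs $Z$ to be positive, but needs the light metric only to be non-degenerate.

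As an example take the model of [1], with a superpotential added for the light field:
$$
K=|H|^2+|L|^2,\qquad W=\tfrac12MH^2+\tfrac12HL^2+W_L(L). \tag{18}
$$
The shift $H\to H-L^2/2M$ gives $n=1$ and $J=-\frac12\bar L^2$, so that $Y=\frac16\bar L^3$. The optimal theory is
$$
K_{\rm eff}=|L|^2+\frac{|L|^4}{4M^2}+\frac{\bar L^3W_L'+c.c.}{6M^3},\qquad W_{\rm eff}=W_L-\frac{L^4}{8M},
$$
and its error is of order $M^{-4}$. If the coupling $\frac12HL^2$ is replaced by $HL_1L_2$, then $\Omega^{1212}=-1$, and no choice of $K'$ and $W'$ reproduces the order $M^{-3}$. Both alternatives occur for every $n$, as one sees from $W=\frac12M(H-\epsilon^nu)^2$ with canonical $K$ and $u=L^2$ or $u=L_1L_2$.

We turn to supergravity. With $M_p=1$ and a chiral compensator $\Phi$, the action in curved superspace is
$$
S=-3\int d^4x\,d^4\theta\,E\,\Phi\bar\Phi\,e^{-K/3}+\Big(\int d^4x\,d^2\theta\,\mathcal E\,\Phi^3W+c.c.\Big). \tag{19}
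$$
We normalize $\mathcal E$ so that $-\frac14(\bar{\mathcal D}^2-8R)$ converts the first measure into the second. Our assumption on $f$ means that $m_{3/2}$ stays finite as $M\to\infty$. The fields $H$ are integrated out in an arbitrary supergravity background. In (2) we allow covariant redefinitions of both $L$ and $\Phi$, with the supervielbein held fixed.

Adapted coordinates are constructed as before. The Kähler transformation now also rescales $W$, but this only adds to $\partial_IW|_{H=0}$ another term of order $\epsilon^n$. Define
$$
\Delta u=-\tfrac14\Phi^{-2}(\bar{\mathcal D}^2-8R)\big(\bar\Phi\,e^{-K_0/3}u\big).
$$
This is chiral, and $\Delta$ commutes with multiplication by holomorphic functions. Equation (8) holds with the measure $\mathcal E\Phi^3$. The chain rule acquires one more term:
$$
\Delta u=u\,c+\partial^iu\,P_i+\partial^i\partial^ju\;\chi_{ij},\qquad c=\Delta1,\quad P_i=\Delta p_i-p_ic. \tag{20}
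$$
Here $\chi_{ij}$ carries an extra factor $\Phi^{-2}\bar\Phi e^{-K_0/3}$, so that the left hand side of (10) still vanishes with $\Omega$.

Let $\Omega\equiv0$, take the same $Y^i$ as before, and put $Y^0=\frac12m^{IJ}J_IJ_J-p_iY^i$. From (6), (11) and (20) we find
$$
\begin{aligned}
P_i\Delta Y^i&=c\,Y^iP_i+m^{IJ}v_I^iP_i\big(\tfrac12v_J^jP_j+b_J^{jk}\chi_{jk}\big),\\
\Delta Y^0+p_i\Delta Y^i&=-Y^iP_i+m^{IJ}J_I\big(\tfrac12J_Jc+v_J^jP_j+b_J^{jk}\chi_{jk}\big).
\end{aligned}
$$
Adding $c$ times the second line to the first gives the generalization of (12),
$$
\Delta p_i\,\Delta Y^i+c\,\Delta Y^0=\tfrac12m^{IJ}\Delta J_I\Delta J_J. \tag{21}
$$
The variation of $S_0$ is the integral, with the measure $\mathcal E\Phi^3$, of
$$
\delta L^i(\Delta p_i+\partial_iw)+3\,\frac{\delta\Phi}{\Phi}\,(w-c),
$$
plus its conjugate. We choose $\delta L^i=\epsilon^{2n+1}\Delta Y^i$ and $\delta\Phi=-\frac13\epsilon^{2n+1}\Phi\,\Delta Y^0$. By (21) this cancels the correction in (8) and leaves $\epsilon^{2n+1}\Delta(Y^i\partial_iw-wY^0)$. So, with error $O(\epsilon^{2n+2})$, the light fields are described by the ordinary supergravity with
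$$
K_{\rm eff}=K_0+\epsilon^{2n+1}\Big(Y^iD_iw-\tfrac12\,w\,m^{IJ}J_IJ_J+c.c.\Big),\qquad W_{\rm eff}=w, \tag{22}
$$
where $D_iw=\partial_iw+p_iw$.

The lower bounds follow from the global case. Equation (2) holds off shell, and so it holds in flat superspace. There (19) is a global theory with Kähler potential $-3\Phi\bar\Phi e^{-K/3}$, superpotential $\Phi^3W$ and light fields $(\Phi,L)$. Its metric has a single negative direction, $\partial_\Phi$. This direction is light, so the normal metric $Z$ is positive.

Denote the quantities of this global theory by hats, and put $\rho=\Phi\bar\Phi e^{-K_0/3}$. It is adapted to order $n$, with
$$
\hat J_I=\rho J_I,\qquad \hat m_{IJ}=\Phi^3m_{IJ},\qquad \hat p_i=\rho\,p_i,\qquad \hat p_\Phi=-3\rho/\Phi .
$$
Hence $\hat b^{ij}_I=b^{ij}_I/\rho$ and $\hat\Omega^{ijkl}=\Omega^{ijkl}/(\Phi^3\rho^2)$. *Statements (a) and (b) therefore hold in supergravity, with (22) in place of (7).* The lower bounds refer to redefinitions of the chiral superfields, including the compensator. We have not treated redefinitions of the conformal supergravity multiplet. The validity of (22) does not depend on this restriction.

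Let us compare (22) with the prescription of [1]. For $w\ne0$, extremizing $G$ in the coordinates (3) gives $H^I=-\epsilon^{n+1}w\,m^{IJ}J_J$ at leading order. This changes $G$ by $-\frac12\epsilon^{2n+1}w\,m^{IJ}J_IJ_J+c.c.$ Thus $D_HW=0$ reproduces the second term in (22) but misses the first, which is of the same order. The condition $\partial_HW=0$ misses both.

The difference is physical. Take (18) with $W_L=W_0$, a real constant. The correction in (22) is $(\frac16-\frac18)W_0\bar L^4/M^3+c.c.$ A Kähler transformation turns it into a change of the quartic coupling in $W_{\rm eff}=W_0+gL^4$:
$$
g=-\frac1{8M}+\frac{W_0^2}{24M^3}. \tag{23}
$$
In place of $+\frac1{24}$, the condition $\partial_HW=0$ gives $0$ and the condition $D_HW=0$ gives $-\frac18$.

One can check (23) directly in components. Around the anti-de Sitter vacuum at the origin, the full potential through cubic order is
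$$
V=-3W_0^2-2W_0^2|L|^2+(M^2-2W_0^2)|H|^2+\tfrac12M\big(\bar HL^2-W_0H^2+c.c.\big),
$$
and it has no $L^4$ term at quartic order. Exchange of $H$ contributes to the Lagrangian
$$
\frac{W_0M^3}{8}\,L^2\frac1{(M^2-2W_0^2-\Box)^2-W_0^2M^2}L^2=\frac{W_0}{8M}\,L^2\Big(1+\frac{5W_0^2+2\Box}{M^2}+\dots\Big)L^2 .
$$
Integrating by parts and using $\Box L=-2W_0^2L$ replaces $L^2\Box L^2$ by $-\frac83W_0^2L^4$. The result is $\frac{W_0}{8M}\big(1-\frac{W_0^2}{3M^2}\big)L^4$. In the effective supergravity the same term is $-gW_0L^4$, in agreement with (23).

There is also a version of $D_HW=0$ that is exact, and it supplies the proof of (c). Let $\mathcal M_{AB}=D_AD_BW$ be the supersymmetric mass matrix, with fully covariant derivatives. At each point it can be made diagonal and non-negative in an orthonormal basis. Let $\mathcal N$ be the span of the basis vectors with the large masses, so that $\mathcal M(\mathcal N,\mathcal N^\perp)=0$. Define the locus $\Sigma$ by
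$$
e^AD_AW=0\quad\text{for all }e\in\mathcal N. \tag{24}
$$
This condition is independent of coordinates and of the Kähler gauge. On $\Sigma$ the vector $K^{B\bar C}\overline{D_CW}$ lies in $\mathcal N^\perp$. Both terms of
$$
\partial_AV=e^K\big(\mathcal M_{AB}K^{B\bar C}\overline{D_CW}-2\bar WD_AW\big)
$$
therefore vanish along $\mathcal N$. *So $V$ is exactly stationary in the heavy directions at every point of $\Sigma$.* This needs only a gap in the spectrum of $\mathcal M$, and no expansion in $m_{3/2}/M$. The same holds in the global case, with $\partial_AW$ in place of $D_AW$.

Under our assumptions $\epsilon\mathcal M$ is analytic in $\epsilon$ and has a gap near $H=0$, so $\mathcal N$ is analytic as well. After multiplication by $\epsilon$, equation (24) has the invertible linearization $m_{IJ}H^J$ at $\epsilon=0$. By the implicit function theorem, $\Sigma$ is a graph over the light fields that is analytic in $(L,\bar L,\epsilon)$.

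Now use coordinates adapted to order $n$. The estimates (15) hold also in supergravity, since $D_IW=\epsilon^nJ_Iw$ at $H=0$. They show that $\mathcal N$ differs from the span of the $e_I$ by $O(\epsilon^{n+1})$, and that $\Sigma$ lies at $H=O(\epsilon^{n+1})$. By (5), the extrinsic curvature of $\Sigma$ is $\epsilon^nb+O(\epsilon^{n+1})$. This is the intrinsic meaning of $n$ and $b$.

If $n=\infty$, these estimates hold to every order. By analyticity the extrinsic curvature of $\Sigma$ then vanishes exactly, and its tangent space is exactly $\mathcal N^\perp$. Hence $\Sigma$ is a totally geodesic complex submanifold on which the normal components of $D_AW$ vanish, as required in [6].

Explicitly, choose holomorphic coordinates in which $\Sigma$ is $H=0$. The substitution and Kähler transformation described below (5) now remove $\partial_IK|_{H=0}$ exactly, and (24) becomes $\partial_IW|_{H=0}=0$. So $H=0$ solves the heavy superfield equations for arbitrary light fields. This proves (c), in both the global and the local case.

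Finally, consider flux compactifications of the type used in [12], with heavy moduli $z^I$ and Kähler moduli $T_i$:
$$
K=K^h(z,\bar z)+K^l(T+\bar T),\qquad W=Mf(z)+W_0(z)+\sum_iA_i(z)e^{-a_iT_i}.
$$
Choose the coordinates and the Kähler gauge so that $K^h=\sum_I|z^I|^2+O(|z|^3)$ at the critical point $z=0$ of $f$. Shifting $z$ by the solution of $\partial_IW=0$ gives coordinates adapted to order $1$, with
$$
J_I=\text{const}+\sum_i\gamma_{iI}\,e^{-a_i\bar T_i},\qquad \gamma_{iI}=-\overline{m^{IJ}\partial_JA_i(0)}.
$$
For a single Kähler modulus, with $K^l=-3\ln t$, $t=T+\bar T$ and $\gamma_I\neq0$, we are in case (b) with $n=1$. Equation (6) is solved by
$$
Y=-\frac{m^{IJ}\gamma_I\gamma_J}{24a}\,\big(2a^2t^2+2at+1\big)\,e^{-2a\bar T}.
$$
Then (22) gives a two-derivative supergravity for $T$ that is correct through order $M^{-3}$, fermions included.

With two or more Kähler moduli, $\Omega_{\bar1\bar2\bar1\bar2}$ contains the exponential $e^{-a_1\bar T_1-a_2\bar T_2}$. At large volume the connection of $K^l$ falls off, and the coefficient of this exponential tends to $a_1^2a_2^2\,m^{IJ}\gamma_{1I}\gamma_{2J}$. Whenever this is non-zero we are in case (a). The effect of the heavy moduli at order $M^{-3}$ then cannot be absorbed into a Kähler potential and a superpotential by redefining chiral superfields, and the operator in (8) must be kept.
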